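\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}

\title[A Short Proof of Relative Liouville Rigidity]
{A Short Proof of Relative Liouville Rigidity for Lagrangian
Self-Similar Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Ma and Yao proved that a compact Lagrangian self-similar immersion in
the unit ball, with Legendrian boundary and zero relative Liouville class,
is a diffeomorphism onto an equatorial disk. We give a short self-contained
proof. One integration by parts makes the position vector tangent. The
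Codazzi equation then shows that the second fundamental form vanishes at a
point where its norm is largest. This replaces the global analysis of the
radial flow in the original argument. We also give a brief derivation of
their local free-boundary theorem from classical interior unique
continuation.
\end{abstract}

\maketitle

\section{Introduction}

A minimal submanifold of a Euclidean ball has free boundary if it meets the
boundary sphere at a right angle. The only two-dimensional disks of this
kind are the flat equatorial ones. This is due to Nitsche~\cite{Nitsche} in
\(\mathbb B^3\) and to Fraser and Schoen~\cite{FraserSchoen} in any
codimension.

The corresponding question for Lagrangian submanifolds with Legendrian
boundary was raised by Li, Wang and Weng~\cite{LWW}, who settled the case of
minimal disks in \(\mathbb B^4\) with constant contact angle. Luo and
Sun~\cite{LS} treated minimal Lagrangian surfaces of any topological type
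with Legendrian free boundary. Gao, Ma and Yao~\cite{GMY} then found a
cohomological criterion for rigidity that applies in all dimensions and to
all self-similar solutions. Their work also supplies the free-boundary case
in the classification of capillary solutions by Gao, Luo, Ma and
Yin~\cite{GLMY}. The purpose of this note is to simplify the proof of the
criterion.

We work in the setting of \cite{GMY}. The manifold \(M^n\) is compact and
connected, has nonempty boundary, and need not be orientable. The map
\(x:M\to\overline{\mathbb B}^{2n}\subset\mathbb C^n\) is a smooth immersion
into the closed unit ball with
\begin{equation}\label{eq:ball}
	|x|<1\quad\text{on }M^\circ,
	\qquad
	|x|=1\quad\text{on }\partial M.
\end{equation}
It is \emph{Lagrangian} if the complex structure \(J\) exchanges its tangent
and normal spaces. It is \emph{self-similar} if its mean curvature vector
satisfies
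\[
	H+\kappa x^\perp=0
\]
for a real constant \(\kappa\). An \emph{equatorial Lagrangian disk} is the
intersection of \(\overline{\mathbb B}^{2n}\) with a Lagrangian linear
subspace.

The \emph{Liouville form} of a Lagrangian immersion is the closed one-form
\[
	\lambda(Y)=\langle Jx,Y\rangle,\qquad Y\in TM.
\]
The boundary is \emph{Legendrian} when \(\lambda\) vanishes on
\(T\partial M\). In that case \(\lambda\) represents a class
\(\mathcal L_{\mathrm{rel}}(x)\in H^1_{\mathrm{dR}}(M,\partial M;\mathbb R)\),
the \emph{relative Liouville class}. By definition, this class is zero
exactly when
\begin{equation}\label{eq:primitive}
	\lambda=du
	\quad\text{for some }u\in C^\infty(M)\text{ with }u|_{\partial M}=0.
\end{equation}
The main theorem of \cite{GMY} is the following.

\begin{theorem}[{\cite[Theorem~1.1]{GMY}}]\label{thm:main}
Suppose that \(x:M^n\to\overline{\mathbb B}^{2n}\) is Lagrangian and
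self-similar, that its boundary is Legendrian, and that
\(\mathcal L_{\mathrm{rel}}(x)=0\). Then \(x\) maps \(M\) diffeomorphically
onto an equatorial Lagrangian disk.
\end{theorem}

Any primitive of \(\lambda\) is locally constant on a Legendrian boundary.
The theorem therefore applies whenever \(\lambda\) is exact and
\(\partial M\) is connected.

The same tools give the other rigidity statements of \cite{GMY}. Along a
Legendrian boundary the outward unit conormal has the form
\(\nu=\sin\theta\,x+\cos\theta\,Jx\), where \(\theta\) is the \emph{contact
angle} \cite{LWW}. Thus \(\lambda(\nu)=\cos\theta\).

\begin{theorem}[{\cite[Theorems~1.3 and~1.4]{GMY}}]\label{thm:boundary}
Suppose that \(x:M^n\to\overline{\mathbb B}^{2n}\) is Lagrangian and
self-similar, and that its boundary is Legendrian.
\begin{enumerate}
\item[(i)] If \(\theta=\pi/2\) on some nonempty open subset \(\Gamma\) of
\(\partial M\), then \(x\) maps \(M\) diffeomorphically onto an equatorial
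Lagrangian disk.
\item[(ii)] The contact angle satisfies
\(\int_{\partial M}\cos\theta\,d\sigma=0\).
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{GMY} has two stages. The first
shows that \(\lambda=0\), so that the position vector is a tangent field
\(X\). The second, which is much longer, studies the backward flow of \(X\)
\cite[Lemma~2.3]{GMY}. One proves that every trajectory converges to a
preimage of the origin, and that the basins of attraction are open, so that
this preimage is unique. One then shows that the image lies in the tangent
plane at that point and fills a disk, and returns to the flow to prove
injectivity.

We keep the first stage, in integral form, and replace the analysis of the
flow by one pointwise identity for the second fundamental form \(B\):
\[
	X|B|^2=-2|B|^2.
\]
Since \(X\) points outward along \(\partial M\), the left side is
nonnegative at a maximum of \(|B|^2\). Hence \(B=0\), and \(M\) is a covering
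space of a flat disk. There is no flow, no limit, and no vertex to locate.
The whole proof uses the divergence theorem, the Codazzi equation and the
simple connectedness of a disk.

The ingredients have the following origins. Lemma~\ref{lem:divergence} is
the weighted coclosedness of \(\lambda\) from \cite[Lemma~2.2]{GMY}, which we
reprove. A related equation for primitives of \(\lambda\) along the mean
curvature flow was used by Neves~\cite{Neves}. The relations
\eqref{eq:concurrent} below are standard for tangent position fields; see
Yano and Chen~\cite{YanoChen} and Chen~\cite{Chen}. The displayed identity
is the infinitesimal form of the classical fact that the curvature of a cone
scales like \(|x|^{-1}\); compare Simons~\cite{Simons}. Our contribution is
to apply it at a maximum of \(|B|^2\), which proves flatness on all of \(M\)
at once.

Section~\ref{sec:preliminaries} contains the two lemmas on which everything
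rests. Theorem~\ref{thm:main} is deduced from them in
Section~\ref{sec:relative}. Section~\ref{sec:boundary}, which is not needed
for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:boundary}.

\section{Preliminaries}\label{sec:preliminaries}

We identify tangent vectors of \(M\) with their images under \(dx\), and use
\(\top\) and \(\perp\) for tangential and normal parts. The Euclidean and
induced connections are related by
\(\overline\nabla_YZ=\nabla_YZ+B(Y,Z)\), and \(H=\operatorname{tr}B\). The
Codazzi equation says that \((\nabla_YB)(Z,V)\) is symmetric in \(Y,Z,V\).
Integrals are taken with respect to Riemannian measures, so the divergence
theorem needs no orientation.

\begin{lemma}\label{lem:divergence}
Let \(x\) be Lagrangian with \(H+\kappa x^\perp=0\), and put
\(f=\frac\kappa2|x|^2\). Then \(W:=Jx^\perp\) is the tangent field dual to
\(\lambda\), and
\[
	\diver\bigl(e^{-f}W\bigr)=0.
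\]
\end{lemma}

\begin{proof}
Since \(J\) exchanges tangent and normal spaces, \(W=(Jx)^\top\), which is
dual to \(\lambda\). Write \(W=Jx-(Jx)^\perp\) and take an orthonormal
tangent frame \(\{e_i\}\). As \(J\) is skew-symmetric and
\(\nabla f=\kappa x^\top\),
\[
	\diver W
	=\sum_i\langle Je_i,e_i\rangle+\langle Jx,H\rangle
	=-\kappa\langle Jx,x^\perp\rangle
	=\kappa\langle x,W\rangle
	=\langle\nabla f,W\rangle.
	\qedhere
\]
\end{proof}

The second lemma holds in any codimension and does not involve \(J\).

\begin{lemma}\label{lem:cone}
Let \(x:M^n\to\mathbb R^N\) be an immersion satisfying \eqref{eq:ball} and
\(x^\perp\equiv0\). Then \(x\) maps \(M\) diffeomorphically onto the closed
unit disk of a linear \(n\)-plane.
\end{lemma}

\begin{proof}
Regard the position vector as a tangent field \(X\). It is the gradient of
\(|x|^2/2\), so \eqref{eq:ball} gives \(X=\nu\) on \(\partial M\). The
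tangential and normal parts of \(\overline\nabla_Yx=Y\) are
\begin{equation}\label{eq:concurrent}
	\nabla_YX=Y,\qquad B(X,Y)=0.
\end{equation}
Differentiating the second relation and using the Codazzi equation, we find
\[
	(\nabla_XB)(Y,Z)=(\nabla_ZB)(X,Y)=-B(\nabla_ZX,Y)=-B(Y,Z).
\]
Therefore
\begin{equation}\label{eq:key}
	X|B|^2=-2|B|^2.
\end{equation}
Let \(p\) be a maximum point of \(|B|^2\) on \(M\). The left side of
\eqref{eq:key} is zero at \(p\) if \(p\in M^\circ\), and it is nonnegative
if \(p\in\partial M\), because there \(X=\nu\). So \(B(p)=0\), and hence
\(B\equiv0\).

The tangent plane is thus a fixed linear \(n\)-plane \(\Pi\). The position
vector is tangent, so \(x\) takes its values in the closed unit disk \(D\)
of \(\Pi\). By the inverse function theorem, \(x:M\to D\) is a local
diffeomorphism. This includes boundary points, since \(1-|x|^2\) is a
defining function for \(\partial M\), with gradient \(-2\nu\) there. As
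\(M\) is compact, \(x:M\to D\) is a covering map. As \(M\) is connected and
\(D\) is simply connected, it is a diffeomorphism.
\end{proof}

\section{Relative rigidity and boundary flux}

\subsection{Relative Liouville rigidity}\label{sec:relative}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take \(u\) as in \eqref{eq:primitive}. By Lemma~\ref{lem:divergence},
\(\nabla u=W=Jx^\perp\) and
\[
	\int_Me^{-f}|x^\perp|^2\,d\mu
	=\int_M\diver\bigl(ue^{-f}W\bigr)\,d\mu
	=\int_{\partial M}ue^{-f}\langle W,\nu\rangle\,d\sigma
	=0.
\]
Hence \(x^\perp\equiv0\), and Lemma~\ref{lem:cone} applies. The plane it
produces is a tangent plane of \(x\), and so is Lagrangian.
\end{proof}

\begin{remark}
The proof does not need to assume that \(x(M)\) lies in the ball; it is
enough that \(|x|=1\) on \(\partial M\). Indeed, \(x^\perp\equiv0\) was
obtained without \eqref{eq:ball}. Then \eqref{eq:concurrent} gives
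\(\Delta|x|^2=2n\), so \(|x|^2\) has no interior maximum and
\eqref{eq:ball} follows.
\end{remark}

\subsection{Boundary rigidity and flux}\label{sec:boundary}

In \cite{GMY}, Theorem~\ref{thm:boundary}(i) is obtained from Gerner's
boundary unique continuation theorem for differential forms~\cite{Gerner}.
That route requires an induction to prove vanishing to infinite order, and a
passage to the orientation cover. Both steps disappear if one extends a
local primitive of \(\lambda\) by zero across \(\Gamma\). This device is
standard for elliptic Cauchy problems, and is applied to the self-similar
system itself in \cite{GLMY}. It leaves only the following classical result
to be quoted.

\begin{theorem}[Aronszajn~\cite{Aronszajn}]\label{thm:ucp}
Let \(L=a^{ij}\partial_i\partial_j+b^i\partial_i\) be an elliptic operator
with smooth real coefficients on a connected open set
\(U\subset\mathbb R^n\). A solution \(v\in C^2(U)\) of \(Lv=0\) that is zero
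on a nonempty open subset of \(U\) is zero throughout \(U\).
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:boundary}}]
(i) By Lemma~\ref{lem:divergence}, every local primitive \(v\) of
\(\lambda\) solves
\[
	Lv:=\Delta v-\langle\nabla f,\nabla v\rangle=0.
\]
Choose a small coordinate half-ball whose flat face \(T\) lies in
\(\Gamma\). Along \(T\), the form \(\lambda\) annihilates both
\(T\partial M\) and \(\nu\). It therefore has a primitive \(v\) on the
half-ball with \(v=0\) and \(dv=0\) on \(T\). All second derivatives of
\(v\) that involve a tangential direction then vanish on \(T\), and the
equation \(Lv=0\) makes the remaining one vanish too. Extend the
coefficients of \(L\) smoothly across \(T\), shrinking the ball to keep
ellipticity. The extension of \(v\) by zero is a \(C^2\) solution on the
full ball, so it is identically zero by Theorem~\ref{thm:ucp}.

Thus the interior \(O\) of the set \(\{\lambda=0\}\cap M^\circ\) is
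nonempty. If a coordinate ball in \(M^\circ\) meets \(O\), then a primitive
of \(\lambda\) on that ball is constant on a nonempty open subset. By
Theorem~\ref{thm:ucp} it is constant on the whole ball, which therefore lies
in \(O\). So \(O\) is also closed in the connected manifold \(M^\circ\), and
\(\lambda\equiv0\). Now Theorem~\ref{thm:main} applies.

(ii) As in \cite{GMY}, integrate the identity of Lemma~\ref{lem:divergence}
over \(M\). On \(\partial M\) we have \(f=\kappa/2\) and
\(\langle W,\nu\rangle=\cos\theta\), which gives the claim.
\end{proof}

\begin{corollary}[\cite{GMY}]
In the setting of Theorem~\ref{thm:boundary}, if \(\cos\theta\) does not
change sign on \(\partial M\), then \(x\) maps \(M\) diffeomorphically onto
an equatorial Lagrangian disk.
\end{corollary}

\begin{proof}
Part (ii) forces \(\cos\theta\equiv0\), and part (i) applies with
\(\Gamma=\partial M\).
\end{proof}

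\end{document}
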